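\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,thmtools,thm-restate,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{observation}{Observation}
\newtheorem{claim}{Claim}
\newenvironment{claimproof}{\begin{proof}[Proof of the claim]\renewcommand{\qedsymbol}{$\lrcorner$}}{\end{proof}}

\DeclareMathOperator{\ecp}{ecp}
\DeclareMathOperator{\ecc}{ecc}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\polyn}{n^{\Oh(1)}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}\newcommand{\cC}{\mathcal{C}}\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}\newcommand{\cF}{\mathcal{F}}\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}\newcommand{\cP}{\mathcal{P}}\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}\newcommand{\cT}{\mathcal{T}}\newcommand{\cX}{\mathcal{X}}
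\newcommand{\cY}{\mathcal{Y}}

\title{Edge Clique Partition Above the Vertex Clique Cover Number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fomin, Golovach, Sagunov, and Simonov proved that one can decide in $2^{\Oh(k^{3/2}\log k)}\cdot\polyn$ time whether the edges of a graph $G$ without isolated vertices can be partitioned into at most $\alpha(G)+k$ cliques, where $\alpha(G)$ is the independence number. We strengthen both the parameter and the running time. Let $\theta(G)\ge\alpha(G)$ be the minimum number of cliques covering the \emph{vertices} of $G$. We compute a minimum edge clique partition in $2^{\Oh(k\log^2k)}\cdot\polyn$ time, where $k$ is the excess of the optimum over $\theta(G)$. Neither $k$ nor $\theta(G)$ has to be given. The new parameter can equal $2$ while the excess over $\alpha(G)$ is $\Omega(\sqrt n)$.

Two hardness results delimit the theorem. Above the edge clique cover number, the problem is NP-hard already for excess zero. Moreover, although the partition can be found, deciding whether its size is at most $\theta(G)+k$ is coW[1]-hard.
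\end{abstract}

\section{Introduction}

In \textsc{Edge Clique Partition} (ECP), the task is to split the edges of a graph $G$ into the minimum number $\ecp(G)$ of cliques. If $G$ has no isolated vertices, then three classical invariants bound the optimum from below:
\[
\alpha(G)\le\theta(G)\le\ecc(G)\le\ecp(G).
\]
Here $\alpha(G)$ is the independence number, $\theta(G)$ is the minimum number of cliques covering all vertices, and $\ecc(G)$ is the minimum number of cliques covering all edges. Each bound gives an above-guarantee parameterization of ECP, and a larger bound gives a smaller parameter.

Fomin, Golovach, Sagunov, and Simonov~\cite{FGSS} studied the first of these. Their problem ECP/$\alpha$ asks whether $\ecp(G)\le\alpha(G)+k$, and their main theorem solves it in $2^{\Oh(k^{3/2}\log k)}\cdot\polyn$ time. The proof rests on the fact that all but $2k$ cliques of a solution are simplicial, and hence can be read off the graph. We move to the next bound in the chain.

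\begin{center}
\fbox{\begin{minipage}{0.92\textwidth}
\textsc{Edge Clique Partition Above Vertex Clique Cover} (ECP/$\theta$), parameter $k$\\[3pt]
\emph{Input:} A graph $G$ without isolated vertices and an integer $k$.\\
\emph{Task:} Output a minimum edge clique partition of $G$, or correctly report that $\ecp(G)>\theta(G)+k$.
\end{minipage}}
\end{center}

The structure used in~\cite{FGSS} is absent here. Let $G$ be the line graph of $K_t$, where $t\ge6$ is divisible by $3$. Then $\ecp(G)=t$ and $\theta(G)=t-2$, while $\alpha(G)\le t/2$ (see Section~\ref{sec:lower}). This graph has no simplicial clique at all.

\subsection{Our Results}

Our main result is that ECP/$\theta$ is fixed-parameter tractable, with a near-linear exponent. All our algorithms are deterministic. In running time bounds we assume $k\ge2$; smaller values are replaced by $2$.

\begin{restatable}{theorem}{mainthm}\label{thm:main}
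\textup{ECP/$\theta$} can be solved in $2^{\Oh(k\log^2k)}\cdot\polyn$ time. Consequently, a minimum edge clique partition of a graph $G$ without isolated vertices can be computed within this time for $k=\ecp(G)-\theta(G)$, given only $G$.
\end{restatable}

The theorem contains the main result of~\cite{FGSS}, with a better running time.

\begin{restatable}{corollary}{alphacor}\label{cor:alpha}
\textup{ECP/$\alpha$} can be solved in $2^{\Oh(k\log^2k)}\cdot\polyn$ time.
\end{restatable}

It also decides, within the same time, whether $\ecp(G)\le\lambda(G)+k$ for any polynomial-time computable lower bound $\lambda\le\theta$. The next theorem shows that $\theta$ is the last tractable bound in the chain. It also explains why ECP/$\theta$ is posed as a search problem.

\begin{restatable}{theorem}{hardthm}\label{thm:hard}
\textup{(i)} Unless $\mathrm{P}=\mathrm{NP}$, no polynomial-time algorithm finds a minimum edge clique partition of every graph with $\ecp(G)=\ecc(G)$.

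\textup{(ii)} Deciding whether $\ecp(G)\le\theta(G)+k$ is \textup{coW[1]}-hard parameterized by $k$, even if a minimum edge clique partition is given.
\end{restatable}

Our replacement for simplicial cliques is the \emph{redundancy} of a partition: the largest number of its cliques that can be dropped while all vertices stay covered. A partition of size at most $\theta(G)+k$ has redundancy at most $k$. We show that such a partition is described by $\Oh(k\log^2(n+k))$ bits, no matter how many cliques it has. A branching procedure then reduces $n$ to $k^{\Oh(1)}$, which yields an optimum whenever $\ecp(G)\le\theta(G)+k$.

By Theorem~\ref{thm:hard}, we cannot expect to test this inequality, so optimality must be certified differently. For this we prove a stability result: a minimum partition omits only $\Oh(k)$ cliques of any partition of redundancy $k$.

We do not determine the optimal dependence on $k$. Whether $2^{\Oh(k\log k)}\cdot\polyn$ time is possible remains open, even when $k$ is the total number of cliques. Section~\ref{sec:lower} shows that the listing step of our algorithm cannot be made faster, but this is not a lower bound for the problem itself.

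\subsection{Related Work}

Mujuni and Rosamond~\cite{MR} proved that ECP is fixed-parameter tractable in the number $t$ of cliques. The fastest published algorithm, by Feldmann, Issac, and Rai~\cite{FIR}, takes $2^{\Oh(t^{3/2}\log t)}\cdot\polyn$ time and is the bottleneck in~\cite{FGSS}. The lower bound noted in~\cite{FIR} excludes $2^{o(t)}\cdot\polyn$ time under the Exponential Time Hypothesis. Recent preprints announce refutations of that hypothesis (see~\cite{KPSXZ}); we use neither the hypothesis nor its failure. Graphs with $\theta(G)=\ecc(G)$ were studied by Brigham and Dutton~\cite{BD}. We know of no earlier parameterization of ECP above $\theta$.

Several ingredients come from earlier work. Recovering an incidence matrix from a row basis is the approach of Chandran, Issac, and Karrenbauer~\cite{CIK} and of~\cite{FIR}. Exposing a design in random order is standard in entropy bounds~\cite{LL}. Boyadzhiyska, Das, and Szab\'o~\cite{BDS} used it to bound the number of systems of orthogonal Latin squares of order $q$ by $2^{\Oh(q^2\log^3q)}$. For projective planes they obtained $2^{\Oh(q^2\log^2q)}$ from small defining sets~\cite{BST}. Observation~\ref{obs:krausz} is classical in the study of line graphs of linear hypergraphs~\cite{NRSS}. In Section~\ref{sec:find}, the two branchings on simplicial cliques and the final exchange argument are adapted from~\cite{FGSS}.

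\subsection{Organization of the Paper}

Section~\ref{sec:defs} contains definitions and auxiliary facts. In Section~\ref{sec:list} we list the partitions of small redundancy. Section~\ref{sec:main} proves Theorem~\ref{thm:main} and Corollary~\ref{cor:alpha}, and Section~\ref{sec:lower} proves Theorem~\ref{thm:hard}.

\section{Definitions and Preliminaries}\label{sec:defs}

\noindent\textbf{Graphs.}
Graphs are finite and simple, $n$ is the number of vertices, and $N[v]$ is the closed neighborhood of $v$. The graph \emph{formed} by a set of edges has their endpoints as its vertices. If $z$ is not isolated and $N[z]$ is a clique, then $z$ and $N[z]$ are called \emph{simplicial}. Simplicial cliques are maximal cliques, and adjacent simplicial vertices have the same closed neighborhood. We write $\one_X$ for the indicator vector of a set $X$.

\medskip\noindent\textbf{Partitions.}
A \emph{partition} of $G$ is a family $\cC$ of cliques, each with at least two vertices, such that every edge lies in exactly one member. Two members share at most one vertex. Hence, if $x\notin C\in\cC$, then the edges from $x$ to $C$ lie in pairwise different members. We use this fact throughout.

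The \emph{valency} $d_\cC(v)$ is the number of members containing $v$. A vertex of valency one is \emph{private}. A member is \emph{anchored} if it has a private vertex, and \emph{shared} otherwise. We denote by $U(\cC)$ the set of vertices that lie in no anchored member. A simplicial clique of $G$ is \emph{broken} if it does not belong to $\cC$.

A subfamily of $\cC$ is \emph{removable} if deleting it does not change the union of $\cC$. The \emph{redundancy} $\rho(\cC)$ is the maximum size of a removable subfamily. Removable subfamilies consist of shared members. If $\cD\subseteq\cC$, then every removable subfamily of $\cD$ is removable in $\cC$. If $G$ has no isolated vertices, then
\begin{equation}\label{eq:red}
\rho(\cC)\le|\cC|-\theta(G).
\end{equation}

\noindent\textbf{Parameterized Complexity.}
We follow the textbook~\cite{CFK}. A problem is coW[1]-hard if its complement is W[1]-hard.

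\medskip
We use two known results.

\begin{proposition}[de Bruijn and Erd\H{o}s~\cite{dBE}]\label{prop:dbe}
For $s\ge3$, every partition of $K_s$ into cliques with fewer than $s$ vertices has at least $s$ members.
\end{proposition}

\begin{proposition}[{\cite[Lemmas 1 and 2]{FGSS}}]\label{prop:fgss}
If $G$ has no isolated vertices, then a partition with at most $\alpha(G)+k$ members has at most $2k$ non-simplicial members. Given $t$ cliques covering the edges of a graph, its independence number can be computed in $2^t\cdot(n+t)^{\Oh(1)}$ time.
\end{proposition}

\begin{observation}\label{obs:simp}
Let $\cC$ be a partition of $G$. Its anchored members are exactly its simplicial members. Fix a simplicial vertex $z_S$ for every broken clique $S$. Then $z_S$ lies in at least two members of $\cC$, all of which are shared and contained in $S$. No member contains two of the vertices $z_S$.
\end{observation}

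\begin{proof}
A vertex $z$ is private in $C$ exactly when $C=N[z]$, which gives the first statement. If $S$ is broken, then $z_S$ is not private, and every member containing it is a proper subset of $S$. Such a member is not a maximal clique, so it is shared. Finally, the vertices $z_S$ are pairwise nonadjacent.
\end{proof}

\begin{observation}\label{obs:krausz}
Let $\cD$ be a family of pairwise edge-disjoint cliques and let $r\ge1$. Let $K$ be a clique whose edges are covered by $\cD$ and whose vertices lie in at most $r$ members each. If $|K|>r^2$, then $K$ is contained in a member of $\cD$.
\end{observation}

\begin{proof}
Otherwise, every $D\in\cD$ misses some $x\in K$. The edges from $x$ to $K\cap D$ lie in different members, so $|K\cap D|\le r$. The at most $r$ members through one vertex of $K$ cover $K$, and thus $|K|\le r^2$.
\end{proof}

\begin{observation}\label{obs:sample}
Let $\cC$ be a partition, $\cT\subseteq\cC$, and $0\le p\le1$. Let $X$ be the set of vertices in $\bigcup\cT$ that lie in no member of $\cC\setminus\cT$. Then $\rho(\cC)\ge p|\cT|-\sum_{v\in X}p^{d_\cC(v)}$.
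\end{observation}

\begin{proof}
Delete each member of $\cT$ independently with probability $p$. For every vertex that becomes uncovered, put back one member containing it. The members that remain deleted are removable, and their expected number is at least the stated bound.
\end{proof}

\begin{lemma}\label{lem:red}
Let $\cC$ be a partition with $\rho(\cC)\le k$. Then
\begin{itemize}
\item[(a)] every vertex lies in at most $k+1$ shared members;
\item[(b)] for every integer $\lambda\ge0$, at most $k(\lambda+1)$ shared members have at most $\lambda$ vertices in $U(\cC)$.
\end{itemize}
\end{lemma}

\begin{proof}
If $v$ lies in $k+2$ shared members, then any $k+1$ of them are removable. Indeed, $v$ stays covered, and any other vertex of these members lies in a second member, which does not contain $v$. This proves (a).

For (b), repeat the following. Pick a member $C$ of the stated kind that is neither picked nor protected yet. For each $v\in C\cap U(\cC)$ that lies in no protected member, protect another member containing $v$. That member has not been picked, because the vertices of $U(\cC)$ in previously picked members already lie in protected ones. The picked members are removable, so there are at most $k$ rounds. Each round uses up at most $\lambda+1$ members.
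\end{proof}

\section{Listing Partitions of Small Redundancy}\label{sec:list}

In this section the running times may involve $\log n$ in the exponent. We first treat partitions with few cliques, and then partitions of small redundancy.

\subsection{Few Cliques}

The cliques through a vertex partition its neighborhood. We start by bounding the number of ways in which a set can be \emph{almost} partitioned by large, nearly disjoint sets.

\begin{lemma}\label{lem:count}
Let $t\ge2$, $\ell=1000\ln t$, $\sigma\ge\ell$, $m>0$, and $\delta\ge0$. Let $A_1,\dots,A_q$, where $q\le t$, be finite sets of sizes $a_i\ge\sigma$, any two of which share at most one element. For every finite set $U$, at most $(t+1)^{2\ell m+62\delta/\sigma}$ sets $T\subseteq\{1,\dots,q\}$ satisfy
\[
\sum_{i\in T}a_i\le|U|,\qquad \sum_{i\in T}\frac1{a_i}\le m,\qquad \Big|U\setminus\bigcup_{i\in T}A_i\Big|=\delta .
\]
\end{lemma}

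\begin{proof}
Assume that $a_1\ge\dots\ge a_q$. We encode each such $T$ by three small sets of indices $J$, $T'$, and $F$. Put $g=\sum_{i\in T}\one_{A_i}-\one_U$. The negative entries of $g$ sum to $-\delta$, and the sum of all entries is at most zero. Hence the positive entries sum to at most $\delta$, and $\|g\|_1\le2\delta$.

Start with $J=Z=\emptyset$. While some $j$ satisfies $\sum_{u\in A_j\setminus Z}|g(u)|\ge a_j/10$, add $j$ to $J$ and $A_j$ to $Z$. At the end, $|Z|\le\sum_{j\in J}a_j\le20\delta$, so $|J|\le20\delta/\sigma$. Writing $B_j=A_j\setminus Z$, we have
\begin{equation}\label{eq:err}
\sum_{u\in B_j}|g(u)|<a_j/10\qquad\text{for all }j.
\end{equation}
Let $T'=\{i\in T:|B_i|<a_i/2\}$. Since $\sum_{i\in T}|A_i\cap Z|\le|Z|+\delta\le21\delta$, we get $|T'|\le42\delta/\sigma$.

Next, put each $i\in T$ into $F$ independently with probability $\ell/a_i\le1$, and define
\[
y_j=\sum_{i\in T,\ i>j}|A_i\cap B_j|,\qquad
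\hat y_j=\sum_{i\in F,\ i>j}\frac{a_i}{\ell}\,|A_i\cap B_j| .
\]
By \eqref{eq:err}, $y_j\le1.1a_j$. The variable $\hat y_j$ has mean $y_j$ and is a sum of independent variables with values in $[0,a_j/\ell]$. Bernstein's inequality gives
\[
\Pr\big[\,|\hat y_j-y_j|\ge a_j/10\,\big]\le2\exp(-\ell/250)=2t^{-4}.
\]
By Markov's inequality, $|F|>2\ell m$ has probability at most $1/2$. Since $2t^{-3}\le1/4$, we can fix $F$ such that $|F|\le2\ell m$ and $|\hat y_j-y_j|<a_j/10$ for all $j$.

We show that $(J,T',F)$ determines whether $j\in T$, by induction on $j$. The set $J$ determines $B_j$, and then $F$ determines $\hat y_j$. If $|B_j|<a_j/2$, then $j\in T$ if and only if $j\in T'$. Otherwise, consider the known number
\[
|U\cap B_j|-\sum_{i\in T,\ i<j}|A_i\cap B_j|-\hat y_j
\;=\;\one_T(j)\,|B_j|+(y_j-\hat y_j)-\sum_{u\in B_j}g(u).
\]
It is smaller than $a_j/5$ if $j\notin T$, and larger than $3a_j/10$ if $j\in T$.

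A set with at most $t$ elements has at most $(t+1)^x$ subsets of size at most $x$. Counting the triples $(J,T',F)$ completes the proof.
\end{proof}

\begin{lemma}\label{lem:few}
For $t\ge2$, all partitions of an $n$-vertex graph $G$ with at most $t$ members can be listed in $(n+1)^{t+\Oh(1)}\cdot2^{\Oh(t\log^2t)}$ time.
\end{lemma}

\begin{proof}
Fix such a partition $C_1,\dots,C_t$, padded with empty sets. The \emph{row} $b_v\in\{0,1\}^t$ of a vertex $v$ records the members containing it. For $u\ne v$, the inner product $\langle b_u,b_v\rangle$ is $1$ if $uv\in E(G)$ and $0$ otherwise. Choose a set $W$ of at most $t$ vertices whose rows form a basis of the real span of all rows. A vector in this span is determined by its inner products with the basis. Thus the rows of $W$ determine all other rows, by Gaussian elimination.

We show that, given $G$ and $W$, the rows of $W$ can be decoded in $2^t\cdot t^{\Oh(1)}$ time from a description of $\Oh(t\log^2t)$ bits. The algorithm then tries all sets $W$ and all descriptions, and keeps the results that are partitions of $G$.

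Let $\ell=1000\ln t$ and $s_i=|C_i\cap W|$. Split $W$ into $W_0$ and $W_1$ so that, whenever $s_i\ge\ell$, both parts contain at least $s_i/4$ vertices of $C_i$. Such a split exists because, by Hoeffding's inequality, a random split fails with probability at most $2t\exp(-\ell/8)<1$. Give the vertices $v\in W$ independent uniform values $\tau(v)\in(0,1]$, and order them increasingly. Call an index $i$ \emph{heavy for $v$} if $\tau(v)s_i\ge4\ell$.

For $v\in W_c$, where $c\in\{0,1\}$, write $A_i=C_i\cap W_{1-c}$ and $a_i=|A_i|$. Let $T_v$ be the set of indices $i$ that are heavy for $v$ and satisfy $v\in C_i$. Define
\[
U_v=\bigcup_{i\in T_v}A_i,\qquad m_v=\Big\lceil\sum_{i:\ v\in C_i}\frac4{s_i}\Big\rceil .
\]
The union is disjoint, since $v\notin W_{1-c}$. Also, $\sum_{v\in W}m_v\le5t$. A \emph{candidate} for $v$ is a set $T$ of indices heavy for $v$ such that
\[
\sum_{i\in T}a_i\le|U_v|,\qquad\sum_{i\in T}\frac1{a_i}\le m_v,\qquad
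\text{every $u\in U_v$ preceding $v$ lies in }\bigcup_{i\in T}A_i.
\]
The set $T_v$ is a candidate. Let $N_v$ be the number of candidates. The description consists of the following parts.
\begin{enumerate}
\item The order, the split, and all numbers $|C_i\cap W_c|$. In addition, for each $v$, the numbers $|U_v|$ and $m_v$ and an integer threshold on $s_i$ that specifies the heavy indices.
\item All pairs $(v,i)$ such that $v\in C_i\cap W$ and $i$ is not heavy for $v$.
\item For each $v$, the position of $T_v$ in the lexicographic list of its candidates.
\end{enumerate}

The rows are decoded in order. Suppose that the rows preceding $v\in W_c$ are known. An earlier vertex $u\in W_{1-c}$ belongs to $U_v$ exactly when it is adjacent to $v$ and lies in no $C_i$ for which $(v,i)$ is listed in part~2. We can therefore list the candidates for $v$ by testing at most $2^t$ sets. Parts 2 and 3 then give $b_v$.

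It remains to bound the length. Part~1 takes $\Oh(t\log t)$ bits. A given pair $(v,i)$ with $v\in C_i\cap W$ is listed in part~2 with probability at most $4\ell/s_i$. So part~2 has at most $4\ell t$ pairs in expectation, and its expected length is $\Oh(t\log^2t)$.

For part~3, condition on $\tau(v)=p$. This fixes the heavy indices and $U_v$. Every heavy index satisfies $a_i\ge s_i/4\ge\sigma$, where $\sigma=\ell/p\ge\ell$. A set $T$ that leaves $\delta$ elements of $U_v$ uncovered is a candidate only if none of them precedes $v$. This has probability $(1-p)^\delta\le\exp(-p\delta)=t^{-1000\delta/\sigma}$. By Lemma~\ref{lem:count},
\[
\mathbb E[N_v\mid\tau(v)=p]\le\sum_{\delta=0}^{t}(t+1)^{2\ell m_v+62\delta/\sigma}\;t^{-1000\delta/\sigma}\le(t+1)^{2\ell m_v+1}.
\]
Jensen's inequality now gives $\sum_v\mathbb E[\log N_v]=\Oh(t\log^2t)$. Hence, for some choice of $\tau$, the whole description has $\Oh(t\log^2t)$ bits.
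\end{proof}

\subsection{Small Redundancy}

A partition of small redundancy may have many shared members. In that case, we show that one of them contains many vertices of low valency, and that this makes it cheap to guess.

\begin{lemma}\label{lem:list}
Given an $n$-vertex graph $Q$ and $k\ge2$, in $2^{\Oh(k\log^2(n+k))}$ time one can compute a list of partitions of $Q$ that includes every partition of redundancy at most $k$.
\end{lemma}

\begin{proof}
We may assume that $Q$ has an edge. Let $r_0=\lceil\log_2n\rceil$. Call a shared member of a partition \emph{rich} if, for some positive integer $r\le r_0$, it contains at least $2r$ vertices of valency at most $r$.

\begin{claim}\label{cl:rich}
Every rich member $C$ has the form $\big(\bigcap_{x\in X}N[x]\big)\setminus Y$ with $|X|,|Y|\le2r_0$.
\end{claim}

\begin{claimproof}
Let $X$ consist of $2r$ vertices of $C$ of valency at most $r$, and let $Y=\big(\bigcap_{x\in X}N[x]\big)\setminus C$. Suppose that $Y$ has a subset $Y'$ of size $2r$. For each $x\in X$, the set $Y'$ is covered by the at most $r-1$ members other than $C$ that contain $x$. So at least $r+1$ pairs from $Y'$ lie in a common member with $x$. No pair is counted for two vertices of $X$, since the member containing the pair would then be $C$. Thus $2r(r+1)\le\binom{2r}2$, which is false.
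\end{claimproof}

Let $\cC$ be a partition of $Q$ with $\rho(\cC)\le k$. As long as the current partition has a rich member, delete this member from the partition and its edges from the graph. Valencies and neighborhoods always refer to the current partition and graph. Deleting a shared member leaves the union unchanged. Hence the deleted members are removable in $\cC$, and there are at most $k$ of them. Let $\cC^*$ and $Q^*$ be the final partition and graph, and let $\cR$ be the family of shared members of $\cC^*$.

\begin{claim}\label{cl:few}
$|\cR|\le10(k+1)$.
\end{claim}

\begin{claimproof}
Apply Observation~\ref{obs:sample} to $\cC^*$ with $\cT=\cR$ and $p=1/5$. Every vertex of the resulting set $X$ has valency at least two. For $2\le r\le r_0$, each member of $\cR$ has fewer than $2r$ vertices of valency $r$. By double counting, $X$ has at most $2|\cR|$ such vertices. Therefore
\[
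k\ge\rho(\cC^*)\ge\frac{|\cR|}5-2|\cR|\sum_{r\ge2}5^{-r}-n\,5^{-r_0}\ge\frac{|\cR|}{10}-1.\qedhere
\]
\end{claimproof}

By Observation~\ref{obs:simp}, the anchored members of $\cC^*$ are the simplicial cliques of $Q^*$, except for at most $|\cR|$ broken ones.

The algorithm first guesses the deleted members one by one, using Claim~\ref{cl:rich}; there are $2^{\Oh(k\log^2n)}$ choices. It then guesses the broken simplicial cliques of $Q^*$, for which there are $n^{\Oh(k)}$ choices, and deletes the edges of all other simplicial cliques. Finally, it applies Lemma~\ref{lem:few} with $t=10(k+1)$ to the remaining graph. It keeps every resulting family that is a partition of $Q$. For the correct guesses, one of these families is $\cC$.
\end{proof}

\section{Clique Partition above Vertex Clique Cover}\label{sec:main}

We first find an optimum under the assumption that $\ecp(G)\le\theta(G)+k$, and then show how to certify it without this assumption. Throughout the section, $k\ge2$ and $h=k+1$.

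\subsection{Finding a Partition}\label{sec:find}

\begin{lemma}\label{lem:find}
There is an algorithm that, given a graph $G$ without isolated vertices and an integer $k$, outputs a partition of $G$ in $2^{\Oh(k\log^2k)}\cdot\polyn$ time. If $\ecp(G)\le\theta(G)+k$, then this partition has minimum size.
\end{lemma}

\begin{proof}
Let $\cS$ be the family of simplicial cliques of $G$, which can be found in polynomial time. A \emph{state} is a pair $(\cK,\cF)$ of disjoint families of cliques such that $\cF\subseteq\cS$ and the members of $\cK\cup\cF$ are pairwise edge-disjoint. We write $Q$ for the graph formed by the edges not covered by $\cK\cup\cF$. Put $M=11h^7$.

\medskip\noindent\textbf{Step 1.}
Start with $\cK=\emptyset$ and $\cF=\cS$. While two members of $\cF$ share an edge, branch on which of the two to delete. Discard branches that need more than $k$ deletions. This gives at most $2^k$ states.

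\medskip\noindent\textbf{Step 2.}
Repeat the following while $Q$ has an edge $xy$ whose endpoints have at least $3h^3$ common neighbors in $Q$. Let $X$ be the set of these common neighbors. Let $C^*$ be the set of vertices that have more than $h^2+h$ neighbors in $X$, again in $Q$. Discard the state unless $C^*$ is a clique of $G$ that contains $x$ and $y$ and is edge-disjoint from all members of $\cK$. Otherwise, add $C^*$ to $\cK$, and delete from $\cF$ all members sharing an edge with $C^*$.

\medskip\noindent\textbf{Step 3.}
If $|V(Q)|>M$, discard the state. Otherwise, apply Lemma~\ref{lem:list} to $Q$ and $k$, and record $\cK\cup\cF\cup\cD$ for every listed partition $\cD$. Then, for each $F\in\cF$ with $|F\cap V(Q)|\ge2$, run Step~3 recursively on $(\cK,\cF\setminus\{F\})$. Limit the depth of this recursion to $k$.

\medskip
Every recorded family is a partition of $G$. The algorithm outputs a smallest one, or the partition into single edges if nothing was recorded.

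Step~2 takes polynomial time, since each iteration increases the number of edges covered by $\cK$. In Step~3, each pair of vertices lies in at most one member of $\cF$, so a call makes at most $M^2$ recursive calls. Thus Lemma~\ref{lem:list} is applied $k^{\Oh(k)}$ times, to graphs with $\Oh(k^7)$ vertices. This gives the running time.

For correctness, fix a minimum partition $\cC$ and assume that $|\cC|\le\theta(G)+k$. Let $\cR=\cC\setminus\cS$ be its shared members. By \eqref{eq:red} and Lemma~\ref{lem:red}, every vertex lies in at most $h$ members of $\cR$. Moreover, at most $k$ simplicial cliques are broken. To see this, replace the members containing $z_S$ by $S$, for every broken $S$. By Observation~\ref{obs:simp}, all vertices stay covered and each replacement saves at least one clique.

Call a state \emph{correct} if $\cK\subseteq\cR$ and $\cC\cap\cS\subseteq\cF$. Of two simplicial cliques sharing an edge, at least one is broken. Hence Step~1 produces a correct state. In any correct state, the following statements hold.
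\begin{itemize}
\item[(Q1)] Every edge of $Q$ lies in a member of $\cR\setminus\cK$.
\item[(Q2)] If two vertices of a member of $\cR\setminus\cK$ are not adjacent in $Q$, then they lie in a common broken member of $\cF$.
\item[(Q3)] The union $Z$ of the broken members of $\cF$ has at most $h^3$ vertices.
\end{itemize}
The first two follow from the definitions. For (Q3), let $F\in\cF$ be broken. It is edge-disjoint from all members of $\cC\cap\cS$, so its edges are covered by $\cR$. As a maximal clique outside $\cC$, it is contained in no member of $\cR$. Observation~\ref{obs:krausz} gives $|F|\le h^2$.

\begin{claim}\label{cl:step2}
Step~2 turns a correct state into a correct state in which the union of $\cR\setminus\cK$ has at most $M$ vertices.
\end{claim}

\begin{claimproof}
Consider one iteration, and let $C\in\cR\setminus\cK$ contain $xy$. For $w\in X\setminus C$, the edges $wx$ and $wy$ lie in two different members of $\cR$, which meet only in $w$. Hence $|X\setminus C|\le h^2$. In $Q$, a vertex outside $C$ has at most $h$ neighbors in $C$, and thus at most $h^2+h$ neighbors in $X$. By (Q2), a vertex $w\in C$ is adjacent in $Q$ to all of $(X\cap C)\setminus(Z\cup\{w\})$. This set has at least $3h^3-h^2-h^3-1>h^2+h$ vertices. So $C^*=C$. Only broken cliques are deleted from $\cF$, and the state remains correct.

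Now suppose that Step~2 has ended, and let $C\in\cR\setminus\cK$. If $C\setminus Z$ contains two vertices, then by (Q2) they form an edge of $Q$, and all other vertices of $C$ are their common neighbors. Otherwise, $|C|\le|Z|+1$. In both cases, $|C|\le3h^3+1$. Lemma~\ref{lem:red}(b) gives $|\cR\setminus\cK|\le k(3h^3+2)$, and $k(3h^3+2)(3h^3+1)\le M$.
\end{claimproof}

In Step~3, follow a branch that deletes a broken member of $\cF$, as long as such a branch exists. These states are correct, and none is discarded, by (Q1) and Claim~\ref{cl:step2}. After at most $k$ deletions, we reach a correct state in which no broken member of $\cF$ has two vertices in $V(Q)$. For this state, let
\[
\cD=\{C\cap V(Q): C\in\cR\setminus\cK\text{ contains an edge of }Q\}.
\]
By (Q2), the members of $\cD$ are cliques of $Q$. By (Q1), they form a partition of $Q$.

For each $F\in\cF$, choose a member of $\cC$ containing a simplicial vertex of $F$. This member is a subset of $F$. So the chosen members are distinct, lie outside $\cK$, and contain no edge of $Q$. It follows that $|\cK|+|\cF|+|\cD|\le|\cC|$. Thus $\cK\cup\cF\cup\cD$ is also a minimum partition of $G$. By \eqref{eq:red} it has redundancy at most $k$, and hence so does $\cD$. Therefore $\cD$ is listed in Step~3, and a minimum partition is recorded.
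\end{proof}

\subsection{Certifying Optimality}

The next lemma says that a family of cliques can be exchanged for a family that is no larger only if a constant fraction of it is removable.

\begin{lemma}\label{lem:trade}
Let $\cX$ and $\cY$ be partitions of the same graph that have no common member and satisfy $|\cY|\le|\cX|$. Then $\rho(\cX)\ge|\cX|/600$.
\end{lemma}

\begin{proof}
Let $t=|\cX|$, and assume that the graph has no isolated vertices. Every anchored member of $\cX$ is a simplicial clique that is broken in $\cY$. By Observation~\ref{obs:simp}, there are at most $|\cY|/2$ of them. So $\cX$ has at least $t/2$ shared members.

Call a vertex $v$ \emph{regular} if $d_\cX(v)=d_\cY(v)$. Let $B_\cX$ and $B_\cY$ be the vertex--clique incidence matrices. The matrix $B_\cX B_\cX^{\mathsf T}-B_\cY B_\cY^{\mathsf T}$ is diagonal, with entries $d_\cX(v)-d_\cY(v)$, and has rank at most $2t$. Hence at most $2t$ vertices are not regular.

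For $C\in\cX$ and $r\ge2$, let $C_r$ be the set of regular vertices of $C$ of valency at most $r$. If $|C_r|>r^2$ for some $r$, then by Observation~\ref{obs:krausz} some member $C'\in\cY$ contains $C_r$. Since the sets $C_r$ are nested, $C'$ does not depend on $r$. If there is no such $r$, put $C'=\emptyset$. In both cases,
\begin{equation}\label{eq:match}
|C_r\setminus C'|\le r^2\qquad\text{for all }r\ge2.
\end{equation}

The nonempty sets $C'$ are pairwise different. Suppose instead that $C'=D'$ for $C\ne D$, where $|C_r|>r^2$, $|D_s|>s^2$, and $r\le s$. A vertex of $C_r\setminus D$ is adjacent to all of $D_s$. Its valency in $\cX$ then exceeds $s^2\ge r$, a contradiction.

Call a vertex $x$ \emph{good} if it is regular and $x\in C'$ for every $C\in\cX$ containing $x$. In this case the sets $C'$ are distinct and there are $d_\cY(x)$ of them, so they are all the members of $\cY$ containing $x$. In either partition, the members containing $x$ cover each neighbor of $x$ exactly once. Thus every good vertex $x$ satisfies
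\begin{equation}\label{eq:kernel}
\sum_{C\in\cX:\ x\in C}(\one_C-\one_{C'})=0.
\end{equation}

The partitions have no common member, so all vectors $\one_C-\one_{C'}$ are nonzero. Choose a real linear functional $\varphi$ that vanishes on none of them. Let $\cT$ consist of the shared members $C\in\cX$ with $\varphi(\one_C-\one_{C'})>0$. After replacing $\varphi$ by $-\varphi$ if necessary, $|\cT|\ge t/4$.

Consider a vertex such that all members of $\cX$ containing it belong to $\cT$. It has valency at least two, and by \eqref{eq:kernel} it is not good. By \eqref{eq:match}, at most $r^2t$ regular vertices of valency $r$ are not good. Observation~\ref{obs:sample} with $p=1/100$ gives
\[
\rho(\cX)\ge\frac{pt}4-2tp^2-t\sum_{r\ge2}r^2p^r\ge\Big(\frac p4-7p^2\Big)t\ge\frac t{600}.\qedhere
\]
\end{proof}

We cannot afford to search for removable subfamilies among all members of a partition. The following lemma lets us restrict the search to $k^{\Oh(1)}$ of them. Put $\beta=k(2h^4+1)$.

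\begin{lemma}\label{lem:large}
Let $\cP$ be a partition of $G$ that satisfies conclusions \textup{(a)} and \textup{(b)} of Lemma~\ref{lem:red}. Let $\cC$ be a partition of $G$ with $|\cC|\le|\cP|$. Then $\cC$ contains every shared member of $\cP$ that has more than $2\beta$ vertices in $U(\cP)$.
\end{lemma}

\begin{proof}
Write $U=U(\cP)$, and let $\cR$ be the family of shared members of $\cP$. Every edge with an endpoint in $U$ lies in a member of $\cR$. By (a), a vertex outside $C\in\cR$ therefore has at most $h$ neighbors in $C\cap U$.

For each anchored $A\in\cP$, a member of $\cC$ containing a private vertex of $A$ is a subset of $A$, and so avoids $U$. These members are distinct for different $A$. Hence at most $|\cR|$ members of $\cC$ meet $U$.

Call $C\in\cR$ \emph{large} if $|C\cap U|>2h^4$. By (b), at most $\beta$ members of $\cR$ are not large. A large member $C$ is \emph{kept} if $C\cap U\subseteq C'$ for some $C'\in\cC$. In that case $C'\subseteq C$, by the first paragraph. In particular, different kept members have different cliques $C'$. Let $\cE$ consist of the members of $\cC$ that meet $U$ and are not of the form $C'$. If $b$ large members are not kept, then $|\cE|\le\beta+b$.

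Suppose that $C$ is large and not kept. By Proposition~\ref{prop:dbe}, at least $|C\cap U|>2h^4$ members of $\cC$ contain an edge inside $C\cap U$. They all belong to $\cE$, since $D'\subseteq D$ contains no edge of $C$ when $D\ne C$. On the other hand, each $K\in\cC$ contains edges of at most $h^4$ of the sets $C\cap U$. This is clear if $|K\cap U|\le h^2$, and otherwise $K\cap U$ lies in a single member of $\cR$ by Observation~\ref{obs:krausz}. Double counting gives $b\le|\cE|/2$, and so $|\cE|\le2\beta$.

Now let $C\in\cR$ satisfy $|C\cap U|>2\beta$. Then $C$ is large. It is kept, as otherwise $|\cE|\ge|C\cap U|>2\beta$. If there were a vertex $w\in C\setminus C'$, then the edges from $w$ to $C\cap U$ would lie in pairwise different members of $\cE$. This would again give $|\cE|>2\beta$. Thus $C=C'\in\cC$.
\end{proof}

We can now prove the main theorem, which we restate.

\mainthm*

\begin{proof}
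Compute a partition $\cP$ by Lemma~\ref{lem:find}. If $\ecp(G)\le\theta(G)+k$, then $\cP$ has minimum size, and $\rho(\cP)\le k$ by \eqref{eq:red}. So whenever we discover that $\rho(\cP)>k$, we may report that $\ecp(G)>\theta(G)+k$.

Check in polynomial time that $\cP$ satisfies conclusions (a) and (b) of Lemma~\ref{lem:red}, and make this report if it does not. Let $\cR$ be the family of shared members of $\cP$, and let
\[
\cM=\{C\in\cR:|C\cap U(\cP)|\le2\beta\}.
\]
By (b), $|\cM|\le k(2\beta+1)=\Oh(k^6)$. Test in $k^{\Oh(k)}\cdot\polyn$ time whether some $k+1$ members of $\cM$ are removable in $\cP$, and make the same report if so. From now on, assume that both tests were passed. We make no assumption on $\theta(G)$.

\begin{claim}\label{cl:close}
Let $\cC$ be a minimum partition of $G$. Then $\cR\setminus\cC\subseteq\cM$ and $|\cP\setminus\cC|\le600k$.
\end{claim}

\begin{claimproof}
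The inclusion is Lemma~\ref{lem:large}. The families $\cX=\cP\setminus\cC$ and $\cY=\cC\setminus\cP$ partition the same subgraph, and $|\cY|\le|\cX|$. A removable subfamily of $\cX$ is removable in $\cP$, so it lies in $\cR\setminus\cC\subseteq\cM$. By the second test, $\rho(\cX)\le k$. Now apply Lemma~\ref{lem:trade}.
\end{claimproof}

For every $\cA\subseteq\cM$ with $|\cA|\le600k$, let $G_\cA$ be the graph formed by the edges of the cliques in $(\cP\setminus\cR)\cup\cA$. One private vertex from each member of $\cP\setminus\cR$ gives an independent set in $G_\cA$. Therefore
\[
\ecp(G_\cA)\le|\cP\setminus\cR|+600k\le\theta(G_\cA)+600k .
\]
So Lemma~\ref{lem:find}, with parameter $600k$, finds a minimum partition of $G_\cA$. Adding $\cR\setminus\cA$ to it gives a partition of $G$. We output the smallest partition obtained in this way.

By Claim~\ref{cl:close}, one of the choices is $\cA=\cR\setminus\cC$ for a minimum partition $\cC$. For this choice $\cR\setminus\cA\subseteq\cC$, and the other members of $\cC$ partition $G_\cA$. Hence the output has minimum size. There are $k^{\Oh(k)}$ choices of $\cA$, so the total time is $2^{\Oh(k\log^2k)}\cdot\polyn$.

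For the second statement, run the algorithm for $k=2,3,\dots$ until it outputs a partition. This happens at the latest when $k\ge\ecp(G)-\theta(G)$.
\end{proof}

\alphacor*

\begin{proof}
Apply Theorem~\ref{thm:main}. If it reports that $\ecp(G)>\theta(G)+k$, then the instance is negative, since $\theta(G)\ge\alpha(G)$. Otherwise, we have a minimum partition $\cP$. By Proposition~\ref{prop:fgss}, we may reject if $\cP$ has more than $2k$ non-simplicial members.

In the remaining case we compute $\alpha(G)$ as in~\cite{FGSS}. Let $\cS$ be the family of simplicial cliques, and let $H=G-\bigcup\cS$. An independent set has at most one vertex in each member of $\cS$. Conversely, every independent set of $H$ can be extended by one simplicial vertex from each member of $\cS$. Thus $\alpha(G)=|\cS|+\alpha(H)$. The non-simplicial members of $\cP$ cover the edges of $H$, so Proposition~\ref{prop:fgss} computes $\alpha(H)$ in $4^k\cdot\polyn$ time. It remains to compare $|\cP|$ with $\alpha(G)+k$.
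\end{proof}

\section{Corresponding Lower Bounds}\label{sec:lower}

\hardthm*

\begin{proof}
(i) It is NP-complete to decide whether the edges of a tripartite graph can be partitioned into triangles~\cite{Col}. A tripartite graph $G$ with $m$ edges satisfies $\ecp(G)\ge\ecc(G)\ge m/3$. It has a partition into triangles exactly when $\ecp(G)=m/3$, and then $\ecp(G)=\ecc(G)$. Running the supposed algorithm and checking its output would therefore decide this problem.

(ii) We reduce from the complement of \textsc{Independent Set}, which is W[1]-hard also on graphs $F$ without isolated vertices~\cite{CFK}. Obtain $F'$ from $F$ by replacing every vertex by a triangle and every edge by a complete bipartite graph between the two triangles. Then $\alpha(F')=\alpha(F)$, and $F'$ has minimum degree at least five. Let $t=|V(F')|$, and let $G$ be the line graph of $F'$. The maximal cliques of $G$ are the $t$ \emph{stars}, each consisting of all edges at one vertex of $F'$, and the edge sets of the triangles of $F'$.

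The stars form a partition of $G$. In any other partition, the edges of a star that is not a member are spread over at least three members, by Proposition~\ref{prop:dbe}. Every member contains edges of at most three stars, and a member that is a star contains edges of only one. Hence $\ecp(G)=t$.

We show that $\theta(G)=t-2\alpha(F)$. Given a maximum independent set of $F$, take the triangles replacing its vertices and the stars of all remaining vertices of $F'$. These $t-2\alpha(F)$ cliques cover $V(G)$. Conversely, consider a cover of $V(G)$ by maximal cliques. Let $X$ be the set of vertices of $F'$ whose stars are not used, and let $d(x)$ denote the degree of $x$ in $F'[X]$. The edges of $F'[X]$ must be covered by triangles, so the cover has at least
\[
t-|X|+\frac{|E(F'[X])|}3
= t-\sum_{x\in X}\Big(1-\frac{d(x)}6\Big)
\ge t-\sum_{x\in X}\frac2{d(x)+1}
\ge t-2\alpha(F)
\]
members. The first inequality holds because $(d-2)(d-3)\ge0$ for every integer $d$. The second is the Caro--Wei bound $\alpha(H)\ge\sum_{x}1/(d_H(x)+1)$ for $H=F'[X]$; see~\cite{AS}.

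Thus $\ecp(G)\le\theta(G)+2k$ if and only if $\alpha(F)\le k$. The stars provide the minimum partition.
\end{proof}

When $F$ is complete, $G$ is the line graph of $K_t$, and $\ecp(G)-\theta(G)=2$. Independent sets of $G$ are matchings of $K_t$, so $\ecp(G)-\alpha(G)\ge t/2\ge\sqrt{n/2}$. This is the example from the introduction.

Finally, the exponents in Lemmas~\ref{lem:few} and~\ref{lem:list} are optimal up to constant factors when $n$ is polynomial in the parameter. Guo, Patton, and Warnke~\cite{GPW} proved that almost all $n$-vertex graphs have a partition into $\Oh(n^2/\log^2n)$ cliques. So for a suitable $t=\Theta(n^2/\log^2n)$ and large $n$, at least half of all graphs on $n$ labeled vertices are such that the graph and its complement both have partitions with at most $t/2$ members. Each such graph yields a partition of $K_n$ with at most $t$ members, and each partition arises from at most $2^t$ graphs. Hence $K_n$ has at least
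\[
2^{\binom n2-1-t}=2^{\Omega(t\log^2t)}
\]
partitions with at most $t$ members, all of redundancy at most $t$. A faster algorithm would therefore have to avoid listing all such partitions.

\end{document}
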